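# A short proof of uniqueness, continuity and steady state for Nash flows over time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olver, Sering and Vargas Koch proved that Nash flows over time with constant inflow have unique arrival times, depend continuously on the data, and become linear after finite time. We give a shorter proof of these theorems at full strength. Its core is one inequality about two static flows, which follows from $\log r\le r-1$. The equality case gives uniqueness directly, and continuity then follows by compactness.

## 1. Introduction

In the fluid queueing model, infinitesimal users enter a network at a source $s$ at a constant rate and take quickest routes to a sink $t$. A queue forms on an arc when its inflow exceeds its capacity. An equilibrium, or *Nash flow over time*, is described by the earliest time $\ell_v(\theta)$ at which a user departing at time $\theta$ can reach node $v$.

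**Known results.** Koch and Skutella [KS] showed that the derivatives of an equilibrium solve a static system, the thin flow equations. Cominetti, Correa and Larré [CCL] proved existence of equilibria, and uniqueness among right-continuous ones. Cominetti, Correa and Olver [CCO] proved that a steady state is reached in finite time when the inflow is at most the minimum cut capacity.

Olver, Sering and Vargas Koch [OSV] removed both restrictions and also proved continuity. Later work such as [OSV2] relies on their theorems, and we know of no other proof of them.

Their proof builds a rescaled primal–dual pair of linear programs and uses the dual objective as a potential. Monotonicity is shown by integrating over a family of cuts. Complementary slackness gives a "weak steady state", which is upgraded to a steady state with a time bound. Uniqueness and continuity are deduced from that bound. Perturbations of transit times and of capacities each need a further argument.

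**What is new.**

1. A two-line computation (Lemma 3) replaces the cut integral and its case analysis.
2. Its equality case gives an explicit formula for the equilibrium (Lemma 4). The formula proves uniqueness without any result on long-term behavior. It also handles the nodes that carry no flow.
3. The steady-state theorem needs no dual program, complementary slackness or weak steady state.
4. One compactness argument gives joint continuity in the starting point, transit times, capacities and inflow. Continuity of thin flows in the capacities is not needed.

**What is borrowed.** The framework, the local network of Section 5 and the argument for the second part of Lemma 1 come from [OSV]. Our potential is written differently from theirs, but equals it up to sign and an additive constant. The function $\gamma$ in Section 6 is a variant of their slack distance. The use of a minimum-cost flow, and of the finiteness of the set of slopes of the potential, goes back to [CCO]. Existence is proved by the extension method of [KS, CCL].

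Summing logarithms along a flow is a device familiar from linear exchange markets [DGV]. Logarithms of label derivatives also appear in a recent potential of Graf, Ritter and Vargas Koch [GRV] for tolled networks with inflow below the minimum cut capacity.

No lemma of [OSV] is assumed. We use only two earlier facts about static thin flows, (F1) and (F2) below, on which [OSV] also relies.

## 2. Definitions and the theorem

A *network* is a finite digraph $(V,E)$ with distinct nodes $s,t$, an inflow rate $u>0$, capacities $\nu_e>0$ and transit times $\tau_e\ge0$. Every directed cycle has positive transit time. In any statement about an arc $e$, its tail is $v$ and its head is $w$. All norms are maximum norms.

A *flow* is a nonnegative static $s$–$t$ flow of value $u$. If its support is acyclic, the support is a union of $s$–$t$ paths. For $h\in\mathbb R^V$ put $(\nabla h)_e=h_w-h_v$. Every flow $x$ satisfies
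$$\langle x,\nabla h\rangle=u\,(h_t-h_s).\tag{1}$$

**Thin flows.** A *configuration* is a pair $(A,R)$ with $R\subseteq A\subseteq E$. Arcs of $A$ are *active* and arcs of $R$ are *resetting*. The configuration is *valid* if

- (V1) every node is reachable from $s$ in $A$;
- (V2) every arc of $R$ lies on an $s$–$t$ path in $A$;
- (V3) no arc of $R$ lies on a directed cycle in $A$.

A *thin flow* for $(A,R)$ consists of labels $\mu\in\mathbb R^V_{\ge0}$ with $\mu_s=1$ and a flow $x$ supported on $A$, such that for every $e\in A$
$$\mu_w\le\begin{cases}x_e/\nu_e,& e\in R,\\ \max\{\mu_v,\;x_e/\nu_e\},& e\notin R,\end{cases}\qquad\text{with equality if }x_e>0.\tag{2}$$
An arc of $A$ is *tight* if equality holds in (2). A thin flow is *normalized* if every node other than $s$ has a tight incoming arc. It is *maximal* if no thin flow has labels $\bar\mu\ge\mu$ with $\bar\mu\ne\mu$.

- **(F1)** Every valid configuration has a thin flow. This is in [CCL, §3] for acyclic $A$, and is [Ko, Theorem 6.61] in general, as cited in [OSV].
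- **(F2)** For a valid configuration with $A$ acyclic, all normalized thin flows have the same labels [CCL, §3].

**Trajectories.** Fix a set $E^\infty$ of *free* arcs such that $(E,E^\infty)$ is valid. For $z\in\mathbb R^V$ put
$$a(z)=\nabla z-\tau,\qquad A(z)=E^\infty\cup\{e:a_e(z)\ge0\},\qquad R(z)=E^\infty\cup\{e:a_e(z)>0\}.$$
The set $A(z)$ is always acyclic, because free arcs lie on no cycle and $a(z)$ has negative sum around every cycle.

Call $z$ *feasible* if its configuration $(A(z),R(z))$ is valid, and let $\Omega$ be the set of feasible points. For $z\in\Omega$, let $X(z)$ be the label vector of a maximal thin flow for this configuration. It is well defined by Lemma 1 below and (F2).

A *trajectory* is a locally absolutely continuous curve $\ell$ in $\Omega$, defined on an interval starting at $0$, with $\ell'=X(\ell)$ almost everywhere.

This is the setting of [OSV]. The arrival times of a Nash flow over time form a trajectory with $E^\infty=\emptyset$, starting at the vector of $\tau$-distances from $s$ [KS, CCL].

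**Theorem.**

**(a) Uniqueness.** *For every $z\in\Omega$, exactly one trajectory on $[0,\infty)$ starts at $z$.*

**(b) Steady state.** *Let $\lambda$ be the label vector of a maximal thin flow for $(E,E^\infty)$. Let $I$ be the set of $z$ for which $\theta\mapsto z+\theta\lambda$ is a trajectory on $[0,\infty)$. There is a constant $C$, independent of $z$ and $\tau$, such that the trajectory from any $z\in\Omega$ satisfies*
$$\ell'(\theta)=\lambda\qquad\text{for all }\ \theta>C\min\{\operatorname{dist}(z,I),\ \|z\|+\|\tau\|\}.$$

**(c) Continuity.** *Fix the digraph, $s$, $t$ and $E^\infty$. Let $(z^n,\tau^n,\nu^n,u^n)\to(z,\tau,\nu,u)$, where each tuple, including the limit, describes a network and a feasible starting point. Then the trajectories converge uniformly on compact intervals. If $\nu^n=\nu$ and $u^n=u$ for all $n$, they converge uniformly on $[0,\infty)$.*

Part (a) is Theorem 3.1 of [OSV]. Part (b) contains their Theorems 3.3 and 4.3, and part (c) contains their Theorems 3.2, 3.5 and 3.6. They deduce extensions to piecewise constant inflow and to several terminals from these statements, by reductions that we do not repeat.

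## 3. Preliminaries

Suppose $(\tilde z,\tilde\tau)$ is close enough to $(z,\tau)$. Since strict inequalities persist, the two configurations satisfy
$$R\subseteq\tilde R\subseteq\tilde A\subseteq A.\tag{3}$$
As $A$ is acyclic, validity of $(\tilde A,\tilde R)$ then implies validity of $(A,R)$. In particular, $\Omega$ is closed.

Put $\kappa=\max\{1,\,u/\min_e\nu_e\}$.

**Lemma 1.** *Every valid configuration has a maximal thin flow. Every maximal thin flow is normalized and has labels in $(0,\kappa]$.*

*Proof.* Let $(\mu,x)$ be a thin flow. A cycle in the support of $x$ avoids $R$, so $\mu$ is nondecreasing, hence constant, along it. Reducing $x$ on the cycle therefore preserves (2). So we can arrange that all $x_e\le u$ without changing $\mu$, and then (2) along paths from $s$ bounds all labels by $\kappa$. The thin flows with all $x_e\le u$ thus form a compact set, nonempty by (F1). One that maximizes $\sum_v\mu_v$ is maximal.

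Now let $(\mu,x)$ be maximal. If a node other than $s$ had no tight incoming arc, no flow would enter or leave it, and its label could be raised. So $(\mu,x)$ is normalized.

Let $Z$ be the set of nodes with label $0$. No flow enters a node of $Z$, and $s\notin Z$. Hence $t\notin Z$ and no flow leaves a node of $Z$. By (2), no active arc leaves $Z$, so by (V2) no resetting arc meets $Z$. Raising all labels in $Z$ to the least positive label then preserves (2). By maximality, $Z=\emptyset$. ∎

In particular, trajectories are increasing and $\kappa$-Lipschitz.

We now rewrite (2) in terms of $\alpha_e=x_e/\mu_w$, the rate at which flow leaves arc $e$. Let
$$K=\{\alpha\in\mathbb R^E:\ 0\le\alpha\le\nu,\ \ \alpha_e=\nu_e\text{ for all free }e\}.$$
Say that $\alpha\in K$ *fits* a vector $b\in\mathbb R^E$ if, on every non-free arc,
$$b_e>0\ \Rightarrow\ \alpha_e=\nu_e,\qquad\qquad b_e<0\ \Rightarrow\ \alpha_e=0 .$$
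Equivalently, $(\alpha_e-\tilde\alpha_e)\,b_e\ge0$ for all $\tilde\alpha\in K$ and all $e$.

A *rate pair* is a pair $(\mu,\alpha)\in\mathbb R^V_{>0}\times K$ such that $\mu_s=1$ and $x_e=\alpha_e\mu_w$ is a flow. It is *steady* if $\alpha$ fits $\nabla\mu$. We always write $x$ for the flow of a pair $(\mu,\alpha)$, and $y$ for the flow of a pair $(\lambda,\beta)$.

**Lemma 2.**

*(i) The steady pairs $(\lambda,\beta)$ correspond exactly to the thin flows $(\lambda,y)$ for $(E,E^\infty)$ with positive labels.*

*(ii) Let $z\in\Omega$ and let $x$ be a flow. Let $\mu\ge0$ satisfy $\mu_s=1$, and $\mu_v=\mu_w$ whenever $a_e(z)=0$. Then $(\mu,x)$ is a thin flow for the configuration of $z$ if and only if*
$$x_e\le\nu_e\mu_w\ \text{ on }E,\qquad x_e=\nu_e\mu_w\ \text{ on }R(z),\qquad x_e=0\ \text{ off }A(z).\tag{4}$$
*In that case $\mu=X(z)$.*

*Proof.* On a resetting arc, (2) says $x_e=\nu_e\mu_w$. On any other active arc, it says that $x_e\le\nu_e\mu_w$, that equality holds if $\mu_w>\mu_v$, and that $x_e=0$ if $\mu_w<\mu_v$. This gives both equivalences. In (ii), condition (4) makes every active arc tight. So the thin flow is normalized, and $\mu=X(z)$ by (F2). ∎

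For positive $\mu$, condition (4) says exactly that $\alpha$ lies in $K$ and fits $a(z)$.

Call a time $\theta$ *regular* for a Lipschitz curve $\ell$ if $\ell'(\theta)$ exists and $\ell'_v(\theta)=\ell'_w(\theta)$ whenever $a_e(\ell(\theta))=0$. For a trajectory we also require $\ell'(\theta)=X(\ell(\theta))$. Almost every time is regular, since the zeros of a function at which its derivative is nonzero are isolated.

Fix one maximal thin flow for each valid configuration. At a regular time of a trajectory, Lemma 2(ii) turns it into a rate pair $(\mu,\alpha)$ such that
$$\mu=\ell'(\theta)\qquad\text{and}\qquad\alpha\text{ fits }a(\ell(\theta)).$$
We call this the *current pair*. It belongs to a finite set that does not depend on $\tau$.

## 4. The inequality

**Lemma 3.** *Let $(\mu,\alpha)$ be a rate pair and $(\lambda,\beta)$ a steady pair, and put $r_v=\mu_v/\lambda_v$. Then*
$$\langle\alpha-\beta,\nabla\mu\rangle\le0 .$$
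*If equality holds, then every arc satisfies*

- (E1) *if $\alpha_e>0$, then $r_v=r_w$;*
- (E2) *if $\alpha_e\ne\beta_e$, then $\lambda_v=\lambda_w$.*

*Proof.* Since $\mu_w-\mu_v=\lambda_w(r_w-r_v)+r_v(\lambda_w-\lambda_v)$, we have
$$\begin{aligned}(\alpha_e-\beta_e)(\mu_w-\mu_v)&=x_e\Big(1-\frac{r_v}{r_w}\Big)-y_e(r_w-r_v)+r_v(\alpha_e-\beta_e)(\lambda_w-\lambda_v)\\&\le x_e(\log r_w-\log r_v)-y_e(r_w-r_v).\end{aligned}$$
For the first term we used $1-\xi\le-\log\xi$, which is strict unless $\xi=1$. The third term is nonpositive because $\beta$ fits $\nabla\lambda$.

Sum over all arcs and apply (1) to $x$ and to $y$. Since $r_s=1$,
$$\langle\alpha-\beta,\nabla\mu\rangle\le u\log r_t-u\,(r_t-1)\le0 .$$
Equality forces both estimates to be exact on every arc, which gives (E1) and (E2). ∎

Given a steady pair $(\lambda,\beta)$, define the potential
$$P(z)=\sum_{e\notin E^\infty}\Big((\nu_e-\beta_e)\,a_e(z)^++\beta_e\,a_e(z)^-\Big),$$
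where $a^\pm=\max\{\pm a,0\}$. It charges for queues on arcs that $\beta$ does not saturate, and for slack on arcs that $\beta$ uses. It is Lipschitz and nonnegative, and $P(z)=0$ if and only if $\beta$ fits $a(z)$.

At a regular time of a trajectory, with current pair $(\mu,\alpha)$,
$$P(\ell)=\langle\alpha-\beta,a(\ell)\rangle,\qquad\frac{d}{d\theta}P(\ell)=\langle\alpha-\beta,\nabla\mu\rangle\le0.\tag{5}$$
Both identities hold arc by arc, because $\alpha$ fits $a(\ell)$. An arc with $a_e(\ell)=0$ contributes nothing to either side of the second identity, by regularity. The inequality is Lemma 3. So $P$ is nonincreasing along trajectories.

Let $U$ be the set of endpoints of arcs with $\beta_e>0$. It contains $s$. For $p\in U$ and $v\in V$, let $d(p,v)$ be the least transit time of a $p$–$v$ path that meets $U$ only in $p$, or $\infty$ if there is none. Thus for $v\in U$ we have $d(v,v)=0$, and $d(p,v)=\infty$ for $p\neq v$.

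**Lemma 4.** *If $P(z)=0$, then every trajectory from $z$ satisfies*
$$\ell_v(\theta)=\min_{p\in U}\big(z_p+\theta\lambda_p+d(p,v)\big)\qquad\text{for all }v\text{ and }\theta .$$

*Proof.* Since $P(\ell)$ is nonnegative and nonincreasing, it vanishes identically. So $\beta$ fits $a(\ell)$ at all times, and equality holds in Lemma 3 at all regular times.

Consider a regular time and an arc with $\beta_e>0$. If $\alpha_e=\beta_e$, then $r_v=r_w$ by (E1). Otherwise $a_e(\ell)=0$, because both $\alpha$ and $\beta$ fit $a(\ell)$. Then $\mu_v=\mu_w$ by regularity and $\lambda_v=\lambda_w$ by (E2), so again $r_v=r_w$.

The support of $y$ lies in the acyclic set $A(z)$, so it is a union of $s$–$t$ paths. Hence $r=1$ on $U$. Integrating gives $\ell_p(\theta)=z_p+\theta\lambda_p$ for $p\in U$.

An arc with head outside $U$ has $\beta_e=0$. It is therefore not free and satisfies $\ell_w\le\ell_v+\tau_e$, with equality if it is active. Summing along paths gives $\ell_v\le\ell_p+d(p,v)$ for all $p\in U$. Equality holds when $p$ is the last node of $U$ on an active $s$–$v$ path. ∎

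## 5. Proof of (a): uniqueness

Let $z\in\Omega$. The *local network* at $z$ has arc set $A(z)$ and free arcs $R(z)$. By (3), points near $z$ have the same configuration in the local network as in the original one. Trajectories are $\kappa$-Lipschitz, so the two networks have the same trajectories from $z$ on some interval $[0,\varepsilon]$.

**Local uniqueness.** Work in the local network. Take a maximal thin flow $(\lambda,y)$ for $(A(z),R(z))$. By Lemmas 1 and 2(i) it gives a steady pair $(\lambda,\beta)$. Every non-free arc has $a_e(z)=0$, so $P(z)=0$. By Lemma 4, at most one trajectory starts at $z$.

**Local existence.** We check that $z+\theta\lambda$ is a trajectory of the local network. On non-free arcs $a_e(z+\theta\lambda)=\theta(\lambda_w-\lambda_v)$, so $\beta$ fits $a(z+\theta\lambda)$.

Thus, at $z+\theta\lambda$, the flow $y$ uses all resetting arcs and only active arcs. This gives (V2). Every node other than $s$ has a tight incoming arc, which is free or has $\lambda_w\ge\lambda_v$, and so is active. Together with acyclicity, this gives (V1) and (V3). The ray therefore lies in $\Omega$, and it is a trajectory by Lemma 2(ii).

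**Conclusion.** Two trajectories that agree up to some time agree slightly longer, by local uniqueness. By continuity, two trajectories from $z$ therefore agree wherever both are defined. Their union is a trajectory. If its domain were bounded, it would have a limit in the closed set $\Omega$, and local existence would extend it further. ∎

## 6. Proof of (b): steady state

Let $B$ be the set of all $\beta$ for which $(\lambda,\beta)$ is steady. It is a polytope independent of $\tau$, and it is nonempty by Lemmas 1 and 2(i). Choose a vertex $\beta$ of $B$ that minimizes $\langle\beta,\tau\rangle$ over $B$, and define $P$, $U$ and $d$ from it.

As the current pair and the vertex vary, $\langle\alpha-\beta,\nabla\mu\rangle$ takes finitely many values. Choose $c>0$ such that every nonzero value is at most $-c$, and distinct entries of $\lambda$ differ by at least $c$. This choice is independent of $z$ and $\tau$.

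**Step 1: the potential reaches zero.** We claim that at a regular time of any trajectory,
$$\frac{d}{d\theta}P(\ell)=0\quad\Longrightarrow\quad P(\ell)=0.\tag{6}$$
Suppose the derivative vanishes, so that (E1) and (E2) hold. The support of $x$ is a union of $s$–$t$ paths, and $r=1$ along them by (E1). Hence $x_e=\alpha_e\lambda_w$ for all $e$. By (E2), $\alpha$ fits $\nabla\lambda$. So $\alpha\in B$.

Put $h_v=\ell_v/\lambda_v$. By (E2), $(\alpha_e-\beta_e)(\ell_w-\ell_v)=(x_e-y_e)(h_w-h_v)$ on every arc. These terms sum to zero by (1). So by (5) and the choice of $\beta$,
$$0\le P(\ell)=\langle\alpha-\beta,\nabla\ell-\tau\rangle=\langle\beta-\alpha,\tau\rangle\le0 .$$
This proves (6). Thus $P(\ell)$ decreases at rate at least $c$ while it is positive, and it is zero at time $T_1=P(z)/c$.

**Step 2: the least slope in Lemma 4 is $\lambda_v$.** Let
$$\bar\lambda_v=\min\{\lambda_p:\ p\in U,\ d(p,v)<\infty\}.$$
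The set is nonempty, since $v$ is reachable from $s\in U$. We have $\bar\lambda=\lambda$ on $U$. Also $\bar\lambda\ge\lambda$ everywhere, because $\lambda$ does not increase along arcs with $\beta_e=0$.

We claim that $(\bar\lambda,\beta)$ is steady. Arcs with $\beta_e>0$ have both ends in $U$, so we need only check that $\bar\lambda_w\le\bar\lambda_v$ when $\beta_e=0$. If $w\notin U$, this follows from the definition of $\bar\lambda$. If $w\in U$, then $\bar\lambda_w=\lambda_w\le\lambda_v\le\bar\lambda_v$.

By Lemma 2(i) and the maximality of $\lambda$, we get $\bar\lambda=\lambda$.

**Step 3: the least slope takes over.** By Step 2, the function
$$\gamma_v(z)=\min\{z_p+d(p,v)-z_v:\ p\in U,\ \lambda_p=\lambda_v\}$$
is finite. It is $2$-Lipschitz in $z$. Lemma 4, applied from $m=\ell(T_1)$, gives
$$\ell_v(T_1+\theta)-m_v-\theta\lambda_v=\min_{p\in U}\Big(\big[m_p+d(p,v)-m_v\big]+\theta(\lambda_p-\lambda_v)\Big).\tag{7}$$
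Taking $\theta=0$ shows that each square bracket is nonnegative. The terms with $\lambda_p=\lambda_v$ have minimum $\gamma_v(m)$, and by Step 2 all other terms are at least $c\theta$. So both sides of (7) equal $\gamma_v(m)$ once $\theta\ge\gamma_v(m)/c$.

Hence $\ell'=\lambda$ after time $T=T_1+\|\gamma(m)\|/c$. Since $\|m-z\|\le\kappa T_1$,
$$T\le\frac{1+2\kappa/c}{c}\;Q(z),\qquad\text{where }Q(z)=P(z)+\|\gamma(z)\| .$$

**Step 4: bounding $Q$.** Let $L=2\sum_e\nu_e+|V|$. From the definitions, $Q$ is $L$-Lipschitz and $Q(z)\le L(\|z\|+\|\tau\|)$. It remains to show that $Q$ vanishes on $I$, which gives $Q(z)\le L\operatorname{dist}(z,I)$.

Let $z\in I$ and $\ell(\theta)=z+\theta\lambda$. At a regular time $\mu=\lambda$, and each term $(\alpha_e-\beta_e)(\lambda_w-\lambda_v)$ of the derivative in (5) is nonpositive. With the positive weights $\lambda_w$, these terms sum to $\langle x-y,\nabla\lambda\rangle=0$. So they all vanish.

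By (6) and continuity, $P(z)=0$. Then $T_1=0$ and $m=z$, and the left side of (7) is identically zero. By Step 3, $\gamma(z)=0$. ∎

## 7. Proof of (c): continuity

Let $\ell^n$ be the $n$th trajectory. Let $x^n(\theta)$ be the flow of the thin flow fixed for the configuration of $\ell^n(\theta)$ in the $n$th network, and put $F^n(\theta)=\int_0^\theta x^n$.

The curves $(\ell^n,F^n)$ have bounded starting points and a common Lipschitz constant. By the Arzelà–Ascoli theorem, every subsequence has a further subsequence converging uniformly on compact intervals to a Lipschitz curve $(\ell,F)$ with $\ell(0)=z$. By (a), it suffices to show that every such $\ell$ is a trajectory of the limit network.

Fix $\theta$, and let $(A,R)$ be the configuration of $\ell(\theta)$. For some $\varepsilon>0$ and all large $n$ in the subsequence, every configuration $(\tilde A,\tilde R)$ of $\ell^n$ on $[\theta,\theta+\varepsilon]$ satisfies (3). This has two consequences.

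First, $\ell(\theta)\in\Omega$. Second, almost everywhere on this interval, $((\ell^n)',x^n)$ satisfies (4) for the fixed configuration $(A,R)$ and capacities $\nu^n$.

Condition (4) is linear. So are the conditions that $x^n$ is a flow of value $u^n$, that $(\ell^n)'\ge0$, and that $(\ell^n_s)'=1$. Average all of them over $[\theta,\theta+\delta]$, let $n\to\infty$, and then let $\delta\downarrow0$. This shows that $(\ell'(\theta),F'(\theta))$ satisfies the same conditions in the limit network whenever these derivatives exist. Almost every $\theta$ is also regular for $\ell$, so Lemma 2(ii) gives $\ell'=X(\ell)$ almost everywhere. This proves convergence on compact intervals.

Finally, suppose $\nu$ and $u$ are fixed. Then one choice of $\lambda$ and $C$ in (b) serves all the networks. Since $\|z^n\|+\|\tau^n\|$ is bounded, there is a time $T$ after which $\ell$ and every $\ell^n$ have slope $\lambda$. So $\ell^n-\ell$ is constant on $[T,\infty)$, and uniform convergence on $[0,T]$ gives uniform convergence on $[0,\infty)$. ∎
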